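\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfq}{{\sf q}}
\newcommand{\se}{{\sf e}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\mIGC}[1]{(\mm{\sf IGC})_{#1}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Pin}{{\rm Per}_{\rm in}}
\newcommand{\Lip}{{\rm Lip}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\erfc}{erfc}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Second-order heat content asymptotics on \texorpdfstring{$\RCD(K,N)$}{RCD(K,N)} spaces}
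\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the small-time behavior of the Dirichlet heat content of a bounded open subset of an $\RCD(K,N)$ space. We prove the first-order expansion under a one-sided ball condition alone. Under the measured interior geodesic condition of Caputo and Rossi, we answer their question on the next term: its coefficient is half the total mean curvature whenever the Laplacian of the distance from the boundary is in $L^2$, and the exponent $2$ is optimal. With no integrability assumption, we characterize when this coefficient agrees with the one in the Steiner formula. For more regular sets we also obtain the term of order $t^{3/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the first terms in the small-time expansion of the heat content on $\RCD(K,N)$ spaces. We begin with the smooth model. Let $\Omega$ be a bounded open set with smooth boundary in a Riemannian manifold, and let $u_t$ solve the heat equation in $\Omega$ with initial value $1$ and boundary value $0$. The heat content $Q_\Omega(t)=\int_\Omega u_t$ satisfies
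\begin{equation}\label{eq:smooth}
Q_\Omega(t)={\rm Vol}(\Omega)-\sqrt{\frac{4t}{\pi}}\,\sigma(\partial\Omega)+\frac t2\int_{\partial\Omega}H\,\d\sigma+O(t^{3/2}),\qquad\text{as }t\to0^+,
\end{equation}
where $\sigma$ is the surface measure and $H$ is the mean curvature. In $\R^n$, the term of order $\sqrt t$ is due to van den Berg and Davies \cite{vdBD}, and the term of order $t$, for $C^3$ boundaries, to van den Berg and Le Gall \cite{vdBLG}. Complete expansions were obtained on Riemannian manifolds in \cite{vdBG,Savo} and on sub-Riemannian manifolds in \cite{RR}. For polygons the coefficient of $t$ is a nonlinear function of the angles \cite{vdBS}, and it is not recovered by smooth approximation \cite{EGW}. For rougher Euclidean sets, the heat content is compared with the volume of inner tubes in \cite{vdB}; see also \cite{RTWZ}. The analogous problem without boundary condition is studied for sets of positive reach in \cite{DFM}.

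\subsubsection*{The heat content on \texorpdfstring{$\RCD$}{RCD} spaces}
Throughout the paper, $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $N\in(1,\infty)$ and $\operatorname{supp}\mm=\X$, and $\Omega\subsetneq\X$ is nonempty, open and bounded. We write $u_t$ for the Dirichlet heat flow of $\chi_\Omega$, and we set
\[
Q_\Omega(t):=\int_\Omega u_t\,\d\mm,\qquad \delta:=\sfd(\cdot,\X\setminus\Omega),\qquad U_r:=\{0<\delta<r\},\qquad V(r):=\mm(U_r).
\]
Given $\epsilon>0$, a \emph{normal geodesic} is a unit-speed curve $\gamma\colon[0,\epsilon]\to\X$ with $\delta(\gamma(s))=s$ for all $s$. Following Caputo and Rossi \cite{CR}, we say that $\partial\Omega$ satisfies the \emph{measured interior geodesic condition} $\mIGC{\epsilon}$ if normal geodesics cover $U_\epsilon$ up to a null set. To our knowledge, the only earlier expansion of $Q_\Omega$ in this setting is \cite[Thm.~1.1]{CR}. It states that $\mIGC{\epsilon}$, together with $\Delta\delta\in L^p(U_\epsilon)$ for some $p\in(1,\infty)$, gives
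\begin{equation}\label{eq:CR}
Q_\Omega(t)=\mm(\Omega)-\sqrt{\frac{4t}{\pi}}\,\Per(\Omega)+O\big(t^{1-\frac1{2p}}\big).
\end{equation}
Caputo and Rossi leave the term of order $t$ open. They expect it to involve Ketterer's mean curvature \cite{Ket}, and they suggest that $\Delta\delta\in L^\infty$ is needed.

The coefficient in \eqref{eq:CR} requires a correction when $\Omega$ lies on both sides of its boundary, since a slit absorbs heat but carries no perimeter (Example \ref{ex:slit}). We therefore use the \emph{inner perimeter}
\[
\Pin(\Omega):=\inf\Big\{\liminf_{j\to\infty}\int|\nabla f_j|\,\d\mm\ :\ f_j\in\Lip_c(\Omega),\ f_j\to\chi_\Omega\text{ in }L^1(\mm)\Big\}.
\]
When it is finite, we define the remainder
\[
R(t):=Q_\Omega(t)-\mm(\Omega)+\sqrt{\frac{4t}{\pi}}\,\Pin(\Omega).
\]

\subsubsection*{Main results}
We say that $\Omega$ satisfies the \emph{one-sided ball condition} if there is $\epsilon>0$ such that every $x\in\partial\Omega$ admits a point $y\in\X$ with $\sfd(y,x)=\sfd(y,\partial\Omega)=\epsilon$. The point $y$ may lie inside or outside $\Omega$, depending on $x$. Metric balls and tubular neighborhoods satisfy this condition, and so does every set with $\mIGC{\epsilon}$. At first order, it replaces both hypotheses of \eqref{eq:CR}.

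\begin{theorem}[First-order asymptotics]\label{thm:first}
If $\Omega$ satisfies the one-sided ball condition, then $\Pin(\Omega)=\lim_{r\to0}V(r)/r<\infty$ and
\[
Q_\Omega(t)=\mm(\Omega)-\sqrt{\frac{4t}{\pi}}\,\Pin(\Omega)+o(\sqrt t),\qquad\text{as }t\to0^+.
\]
If $\partial\Omega$ satisfies $\mIGC{\epsilon}$, then for small $t$
\begin{equation}\label{eq:rate}
|R(t)|\le C\big(t+|V(\sqrt t)-\sqrt t\,\Pin(\Omega)|\big).
\end{equation}
If, in addition, $\X\setminus\Omega$ has positive lower density at each point of $\partial\Omega$, then $\Pin(\Omega)=\Per(\Omega)$.
\end{theorem}

Under $\mIGC{\epsilon}$, the measure $\mm$ disintegrates on $U_\epsilon$ along the normal geodesics $\gamma_\alpha$, with quotient measure $\sfq$ and densities $h_\alpha$, and $\Delta\delta=(\log h_\alpha)'$ along $\gamma_\alpha$ (see Section \ref{sec:loc}). As in \cite{Ket,BKMW}, the surface measure and the inner mean curvature are
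\[
\sigma:=h_\alpha(0)\,\sfq,\qquad H(\alpha):=-\lim_{s\to0^+}(\log h_\alpha)'(s).
\]
The sign is chosen so that $H>0$ for Euclidean balls. The function $H$ is bounded above, so $\int H\,\d\sigma\in[-\infty,\infty)$ is well defined. Our main result answers the question raised in \cite{CR}.

\begin{theorem}[Second-order asymptotics]\label{thm:second}
Assume that $\partial\Omega$ satisfies $\mIGC{\epsilon}$. Then $\limsup_{t\to0}R(t)/t\le\frac12\int H\,\d\sigma$, and the following hold.
\begin{itemize}
\item[i)] If $\Delta\delta\in L^2(U_r)$ for some $r\in(0,\epsilon)$, then $\lim_{t\to0}R(t)/t=\frac12\int H\,\d\sigma$. For $H\in L^1(\sigma)$ this reads
\begin{equation}\label{eq:second}
Q_\Omega(t)=\mm(\Omega)-\sqrt{\frac{4t}{\pi}}\,\Pin(\Omega)+\frac t2\int H\,\d\sigma+o(t).
\end{equation}
\item[ii)] More generally, \eqref{eq:second} holds whenever $H\in L^1(\sigma)$ and
\begin{equation}\label{eq:steiner}
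V(r)=r\,\Pin(\Omega)-\frac{r^2}2\int H\,\d\sigma+o(r^2).
\end{equation}
\item[iii)] Suppose that $H\in L^1(\sigma)$ and that, for some $c>0$, we have $\mm(B_r(x)\setminus\Omega)\ge c\,\mm(B_r(x))$ for all $x\in\partial\Omega$ and $r<c$. Then \eqref{eq:second} and \eqref{eq:steiner} are equivalent.
\end{itemize}
\end{theorem}

In particular, \eqref{eq:second} holds when $\Delta\delta$ is bounded near $\partial\Omega$. It can fail in $\R^2$ when $\Delta\delta\in L^p$ for every $p<2$ (Example \ref{ex:corner}). Neither the error $o(\sqrt t)$ in Theorem \ref{thm:first} nor the error $o(t)$ in \eqref{eq:second} admits a general rate (Example \ref{ex:rate}).

The function $H$ does not detect singular parts of the curvature. Of these, corners and Cantor parts affect the heat content differently. To separate them we introduce the \emph{corner energy}
\[
\kappa(r):=\int_{U_r}\frac{|\Delta\delta|(x)}{\mm(B_r(x))}\int_{B_r(x)\cap U_r}|\Delta\delta|\,\d\mm\,\d\mm(x).
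\]
The next statement has no hypothesis besides $\mIGC{\epsilon}$.

\begin{theorem}[Heat content and the Steiner formula]\label{thm:three}
Assume that $\partial\Omega$ satisfies $\mIGC{\epsilon}$, and let $\mathcal M\in\R$. Any two of the following conditions imply the third:
\begin{itemize}
\item[(a)] $Q_\Omega(t)=\mm(\Omega)-\sqrt{4t/\pi}\,\Pin(\Omega)+\frac t2\mathcal M+o(t)$ as $t\to0^+$;
\item[(b)] $V(r)=r\,\Pin(\Omega)-\frac{r^2}2\mathcal M+o(r^2)$ as $r\to0^+$;
\item[(c)] $\kappa(r)\to0$ as $r\to0^+$.
\end{itemize}
\end{theorem}

For more regular sets we can go one order further. The hypotheses below hold, for instance, under uniform interior and exterior ball conditions \cite[Secs.~1 and~4]{CR}.

\begin{theorem}[Third-order asymptotics]\label{thm:third}
Assume that $\partial\Omega$ satisfies $\mIGC{\epsilon}$, that $\Delta\delta\in L^\infty(U_{\epsilon/2})$, and that every point of $\partial\Omega$ lies on the boundary of a ball contained in $\X\setminus\overline\Omega$. Then
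\begin{equation}\label{eq:third}
Q_\Omega(t)=\mm(\Omega)-2\int_\Omega\erfc\Big(\frac{\delta}{\sqrt t}\Big)\d\mm+\frac{t^{3/2}}{6\sqrt\pi}\int H^2\,\d\sigma+o(t^{3/2}).
\end{equation}
If, moreover, the error in \eqref{eq:steiner} equals $v_3r^3/6+o(r^3)$ for some $v_3\in\R$, then
\[
Q_\Omega(t)=\mm(\Omega)-\sqrt{\frac{4t}{\pi}}\,\Per(\Omega)+\frac t2\int H\,\d\sigma+\frac{t^{3/2}}{6\sqrt\pi}\Big(\int H^2\,\d\sigma-2v_3\Big)+o(t^{3/2}).
\]
For any $\Omega$ satisfying only $\mIGC{\epsilon}$, the parallel set $\{\delta>r\}$ meets all these assumptions for a.e.\ $r\in(0,\epsilon)$.
\end{theorem}

\subsubsection*{Strategy of the proof}
The Laplace transform of the heat loss is the minimum of an energy. We bound it above with an explicit competitor, and below with the elementary inequality of Modica and Mortola \cite{Mod}. Karamata's theorem then gives the first-order expansion.

For the higher orders we compare $1-u_t$ with the half-line profile $\erfc(\delta/2\sqrt t)$. This gives a version of the Duhamel formula of Savo \cite{Savo}, which is also the basis of \cite{CR}. Savo's iteration of that formula differentiates $\Delta\delta$, which is not possible here. Instead we substitute the comparison into the formula once and obtain
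\[
Q_\Omega(t)=\mm(\Omega)-2\int_\Omega\erfc(\delta/\sqrt t)\,\d\mm+I(t)+O(e^{-c/t}),
\]
where $I(t)$ is quadratic in $\Delta\delta$. The localization of Cavalletti and Mondino \cite{CM} shows that $\Delta\delta$ is bounded below near $\partial\Omega$ and almost monotone along normal geodesics. These two facts take the place of integrability assumptions.

\subsubsection*{Final comments}
Theorems \ref{thm:second} and \ref{thm:three} say when the coefficient of $t$ is a total mean curvature. One may also ask whether $R(t)/t$ has a limit in $[-\infty,\infty)$ for every set satisfying $\mIGC{\epsilon}$, corners included. We prove this in $\R^n$, where the limit is finite (Proposition \ref{prop:eucl}). We do not settle it for general $\RCD(K,N)$ spaces.

\subsection*{Structure of the paper}
Section \ref{sec:pre} lists the known results that we use. Section \ref{sec:first} treats the first-order term. Section \ref{sec:loc} studies the localization under $\mIGC{\epsilon}$. Section \ref{sec:rep} proves the representation formula and completes Theorem \ref{thm:first}. Theorems \ref{thm:second} and \ref{thm:three} are proved in Section \ref{sec:second}, and Theorem \ref{thm:third} in Section \ref{sec:third}. Section \ref{sec:ex} contains the examples, and the appendix deals with $\R^n$.

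\section{Preliminaries}\label{sec:pre}

We may assume $K<0$. The constants $c,C>0$ may depend on $\X$, $\Omega$ and $\epsilon$, and may change from line to line. For calculus on metric measure spaces we use the conventions of \cite[Sec.~2]{CR}.

\subsection{\texorpdfstring{$\RCD(K,N)$}{RCD(K,N)} spaces and heat flows}
The space $\X$ is proper and geodesic, and it is non-branching \cite[Thm.~1.3]{Deng}. The Bishop--Gromov inequality gives $\mm(B_{\lambda r}(x))\le C\lambda^Ne^{C\lambda}\mm(B_r(x))$ for $r\le1\le\lambda$. For Lipschitz $f$ we have $|\nabla f|=\lip f$ a.e.\ \cite{Che}.

The heat flow $P_t$ preserves constants and maps bounded functions to Lipschitz functions. By \cite{JLZ}, its kernel satisfies, for $0<t\le1$,
\begin{equation}\label{eq:gauss}
\frac{c}{\mm(B_{\sqrt t}(x))}e^{-\sfd(x,y)^2/3t}\le p_t(x,y)\le\frac{C}{\mm(B_{\sqrt t}(x))}e^{-\sfd(x,y)^2/5t}.
\end{equation}
If $E$ is bounded and has finite perimeter, then the $L^1$ Bakry--\'Emery estimate \cite{Sav,GH} gives
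\begin{equation}\label{eq:BE}
|\nabla P_t\chi_E|\le e^{-Kt}\int p_t(\cdot,y)\,\Per(E,\d y)\qquad\mm\text{-a.e.}
\end{equation}

The space $W^{1,2}_0(\Omega)$ is the closure of $\Lip_c(\Omega)$ in $W^{1,2}(\X)$. It contains every Lipschitz function vanishing outside $\Omega$. The Dirichlet heat flow $P^\Omega_t$ is the self-adjoint semigroup of the form $\int|\nabla f|^2\,\d\mm$ on $W^{1,2}_0(\Omega)$. For $f\ge0$ it satisfies $0\le P^\Omega_tf\le P_tf$ (see \cite[Sec.~3]{CR}), so it contracts every $L^p$ norm. By the spectral theorem,
\begin{equation}\label{eq:spectral}
\|\nabla P^\Omega_tf\|_2\le t^{-1/2}\|f\|_2,\qquad \|\zeta-P^\Omega_t\zeta\|_2\le\sqrt t\,\|\nabla\zeta\|_2
\end{equation}
for $f\in L^2(\Omega)$ and $\zeta\in W^{1,2}_0(\Omega)$, and likewise for $P_t$. On $\Omega$ we set $u_t=P_t^\Omega\chi_\Omega$ and $w_t:=1-u_t$. Then $0\le w_t\le1$, and $w_t$ is nondecreasing in $t$.

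\subsection{One-dimensional localization}
We need the results of \cite{CM} only for distance functions.

\begin{theorem}[{\cite[Thms.~3.4 and~3.6]{CM}}]\label{thm:CM}
Let $A\subsetneq\X$ be closed and nonempty, and let $\sfd_A:=\sfd(\cdot,A)$. Up to a null set, $\X\setminus A$ is a disjoint union of unit-speed geodesics $\gamma_\alpha\colon(0,\ell_\alpha)\to\X$, maximal with the property $\sfd_A(\gamma_\alpha(s))=s$. There is a probability measure $\sfq$ on the index set such that, for Borel $f\ge0$,
\[
\int_{\X\setminus A}f\,\d\mm=\int\!\!\int_0^{\ell_\alpha}f(\gamma_\alpha(s))\,h_\alpha(s)\,\d s\,\d\sfq(\alpha).
\]
Here $h_\alpha>0$ and $\big(h_\alpha^{1/(N-1)}\big)''+\frac K{N-1}h_\alpha^{1/(N-1)}\le0$ on $(0,\ell_\alpha)$ in the sense of distributions.
\end{theorem}

Both $\gamma_\alpha$ and $h_\alpha$ extend continuously to finite endpoints. Let $b_\alpha$ be the right derivative of $\log h_\alpha$. The differential inequality gives $b_\alpha'+b_\alpha^2/(N-1)\le-K$. Hence, by Riccati comparison,
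\begin{equation}\label{eq:riccati}
s\mapsto b_\alpha(s)+Ks\ \text{ is nonincreasing},\qquad -\frac{N-1}{\ell_\alpha-s}-C\le b_\alpha(s)\le\frac{N-1}{s}+C.
\end{equation}

\subsection{Karamata's theorem}
Let $F$ be nondecreasing on $[0,\infty)$ with $F(0)=0$, and let $a>0$ and $A\ge0$. If $\lambda^a\int e^{-\lambda s}\,\d F(s)\to A$ as $\lambda\to\infty$, then $s^{-a}F(s)\to A/\Gamma(1+a)$ as $s\to0^+$; see \cite[Sec.~XIII.5]{Fel}.

\section{First-order asymptotics}\label{sec:first}

The following criterion uses no curvature bound.

\begin{proposition}\label{prop:karamata}
If $\lim_{r\to0}V(r)/r=\Pin(\Omega)<\infty$, then $R(t)=o(\sqrt t)$.
\end{proposition}

\begin{proof}
The function $E(t):=\mm(\Omega)-Q_\Omega(t)$ is continuous and nondecreasing, with $E(0)=0$. For $k>0$, let $v_k:=k^2\int_0^\infty e^{-k^2t}u_t\,\d t\in W^{1,2}_0(\Omega)$. Then $0\le v_k\le1$, and $v_k\to\chi_\Omega$ in $L^2$ as $k\to\infty$. Moreover,
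\[
\int\la\nabla v_k,\nabla f\ra\,\d\mm=k^2\int_\Omega(1-v_k)f\,\d\mm\qquad\text{for all }f\in W^{1,2}_0(\Omega).
\]
Thus $v_k$ minimizes $J_k(f):=\int_\Omega\big(|\nabla f|^2+k^2(1-f)^2\big)\d\mm$ on $W^{1,2}_0(\Omega)$. Testing with $f=v_k$, we find
\[
J_k(v_k)=k^2\int_\Omega(1-v_k)\,\d\mm=k^2\int_0^\infty e^{-k^2t}\,\d E(t).
\]
The competitor $1-e^{-k\delta}$ gives
\[
J_k(v_k)\le2k^2\int_\Omega e^{-2k\delta}\,\d\mm=4k^3\int_0^\infty e^{-2kr}V(r)\,\d r=k\,\Pin(\Omega)+o(k).
\]
In the other direction,
\[
J_k(v_k)\ge2k\int_\Omega(1-v_k)|\nabla v_k|\,\d\mm=k\int|\nabla(2v_k-v_k^2)|\,\d\mm\ge k\,\Pin(\Omega)-o(k).
\]
The last step holds because $2v_k-v_k^2\to\chi_\Omega$ in $L^1$, and each of these functions is a $W^{1,2}$-limit of elements of $\Lip_c(\Omega)$. Karamata's theorem with $a=1/2$ concludes the proof, since $\Gamma(3/2)=\sqrt\pi/2$.
\end{proof}

\begin{proposition}\label{prop:mink}
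Under the one-sided ball condition, $\lim_{r\to0}V(r)/r=\Pin(\Omega)<\infty$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:CM} to the compact set $A:=\{\sfd(\cdot,\partial\Omega)=\epsilon\}$. By hypothesis $\sfd_A=\epsilon$ on $\partial\Omega$, so
\begin{equation}\label{eq:touch}
\sfd(\gamma_\alpha(s),\partial\Omega)\ge|s-\epsilon|.
\end{equation}
Suppose that $\ell_\alpha\ge\epsilon$ and $\gamma_\alpha(\epsilon)\in\partial\Omega$. Then equality holds in \eqref{eq:touch}, and each of the arcs $\gamma_\alpha((0,\epsilon))$ and $\gamma_\alpha((\epsilon,\ell_\alpha))$ is either contained in $\Omega$ or disjoint from it. Let $a_\alpha$ be $h_\alpha(\epsilon)$ times the number of these arcs that are nonempty and contained in $\Omega$. For every other $\alpha$, the geodesic $\gamma_\alpha$ has positive distance from $\partial\Omega$, and we set $a_\alpha:=0$. In all cases,
\[
\frac1r\int_0^{\ell_\alpha}\chi_{U_r}(\gamma_\alpha(s))\,h_\alpha(s)\,\d s\to a_\alpha\qquad\text{as }r\to0.
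\]
For $r<\epsilon/4$ the left side vanishes unless $\ell_\alpha>3\epsilon/4$. In that case \eqref{eq:touch} and the upper bound in \eqref{eq:riccati} bound it by $C\int_{\epsilon/4}^{\epsilon/2}h_\alpha$. This bound is $\sfq$-integrable because $\mm(\{\sfd_A<\epsilon\})<\infty$. Hence $V(r)/r\to a:=\int a_\alpha\,\d\sfq<\infty$. The functions $\min\{1,(\delta-r^2)^+/r\}$ show that $\Pin(\Omega)\le a$.

Conversely, let $f_j\in\Lip_c(\Omega)$ converge to $\chi_\Omega$ in $L^1$. Pass to a subsequence that realizes $\liminf_j\int|\nabla f_j|\,\d\mm$ and converges a.e. For $\sfq$-a.e.\ $\alpha$, on each arc counted in $a_\alpha$, the functions $f_j\circ\gamma_\alpha$ vanish at $s=\epsilon$ and tend to $1$ at points arbitrarily close to $\epsilon$. Therefore $\liminf_j\int|(f_j\circ\gamma_\alpha)'|\,h_\alpha\,\d s\ge a_\alpha$. Since $|(f_j\circ\gamma_\alpha)'|\le(\lip f_j)\circ\gamma_\alpha$, Fatou's lemma gives $\liminf_j\int|\nabla f_j|\,\d\mm\ge a$.
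\end{proof}

\section{One-dimensional localization near \texorpdfstring{$\partial\Omega$}{the boundary}}\label{sec:loc}

From now on, $\partial\Omega$ satisfies $\mIGC{\epsilon}$.

\subsection{The Laplacian of \texorpdfstring{$\delta$}{the distance} and the mean curvature}
By the Arzel\`a--Ascoli theorem, the union of the normal geodesics is closed. Since $\mm$ has full support, this union contains $\overline{U_\epsilon}\supset\partial\Omega$. In particular, the one-sided ball condition holds.

If two normal geodesics meet at a time $s\in(0,\epsilon)$, then switching from one to the other at that time gives another normal geodesic. By non-branching, the two coincide. We may therefore index normal geodesics by their midpoints $\alpha\in S:=\{\delta=\epsilon/2\}$. By uniqueness and compactness, $(\alpha,s)\mapsto\gamma_\alpha(s)$ is continuous on $S\times[0,\epsilon]$ and is a homeomorphism from $S\times(0,\epsilon)$ onto $U_\epsilon$. We write $x_\alpha:=\gamma_\alpha(0)$.

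Apply Theorem \ref{thm:CM} with $A=\X\setminus\Omega$. By maximality and non-branching, each geodesic of the decomposition begins with a normal geodesic. We can thus regard $\sfq$ as a measure on $S$, and
\[
\int_{U_\epsilon}f\,\d\mm=\int_S\int_0^\epsilon f(\gamma_\alpha(s))\,h_\alpha(s)\,\d s\,\d\sfq(\alpha).
\]
Define $b$ on $U_\epsilon$ by $b(\gamma_\alpha(s)):=b_\alpha(s)$. This is the function $\Delta\delta$ of the introduction, by \cite[Cor.~4.16]{CM} or by Lemma \ref{lem:green} below. From \eqref{eq:riccati}, for $0<s<s'\le\epsilon/2$,
\begin{equation}\label{eq:b}
-C\le b_\alpha(s')\le b_\alpha(s)+C,\qquad b_\alpha(s)\le C/s,\qquad h_\alpha(s')\le C(s'/s)^{N-1}h_\alpha(s).
\end{equation}
We fix $C_0$ such that $1+|b|\le b+C_0$ on $U_{\epsilon/2}$.

The last inequality in \eqref{eq:b} shows that $\alpha\mapsto h_\alpha(\epsilon/2)$ is $\sfq$-integrable. The first shows that $e^{Cs}h_\alpha(s)$ is nondecreasing on $[0,\epsilon/2]$. Thus $h_\alpha$ is absolutely continuous there, and
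\begin{equation}\label{eq:dom}
\sup_{[0,\epsilon/2]}h_\alpha+\int_0^{\epsilon/2}|h_\alpha'|\,\d s\le Ch_\alpha(\epsilon/2)\in L^1(\sfq).
\end{equation}
It follows that $b\in L^1(U_{\epsilon/2})$, as observed in \cite{CR}, and that $\sigma=h_\alpha(0)\sfq$ is a finite measure on $S$. By \eqref{eq:riccati}, the limit $H(\alpha)=-b_\alpha(0^+)$ exists in $[-\infty,C]$. Finally, using Proposition \ref{prop:mink} for the last equality,
\begin{equation}\label{eq:Vprime}
V'(r)=\int_Sh_\alpha(r)\,\d\sfq=\Sigma+\int_{U_r}b\,\d\mm\quad(r\le\epsilon/2),\qquad \Sigma:=\sigma(S)=\Pin(\Omega).
\end{equation}

\begin{lemma}[Gauss--Green formula]\label{lem:green}
Let $\varphi\in C^1([0,\infty))$ vanish on $[\epsilon/2,\infty)$. For every $f\in\Lip(\X)$,
\begin{equation}\label{eq:green}
\int_\Omega\Big(\varphi(\delta)\la\nabla\delta,\nabla f\ra+f\,\big(\varphi'(\delta)+\varphi(\delta)b\big)\Big)\d\mm=-\varphi(0)\int_Sf(x_\alpha)\,\d\sigma(\alpha).
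\end{equation}
For $f\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$, the left side is zero.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz. For a.e.\ $(\alpha,s)$ and all rational $a$, at the point $\gamma_\alpha(s)$ we have
\[
1+2a\la\nabla\delta,\nabla f\ra+a^2|\nabla f|^2=\big(\lip(\delta+af)\big)^2\ge\big(1+a(f\circ\gamma_\alpha)'(s)\big)^2.
\]
Letting $a\to0^\pm$ gives $\la\nabla\delta,\nabla f\ra=(f\circ\gamma_\alpha)'$, as in \cite{CM}. The left side of \eqref{eq:green} is therefore $\int_S\int_0^{\epsilon/2}\big(\varphi\,h_\alpha\,f\circ\gamma_\alpha\big)'\,\d s\,\d\sfq$, which equals the right side. For the last claim, approximate $f$ by uniformly bounded elements of $\Lip_c(\Omega)$, a.e.\ and weakly in $W^{1,2}$, and use $b\in L^1(U_{\epsilon/2})$.
\end{proof}

Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\epsilon/4]$ and $\eta=0$ on $[\epsilon/2,\infty)$. We also write $\eta$ for $\chi_\Omega\,\eta\circ\delta$. Call a bounded Borel function $F$ on $U_{\epsilon/2}$ \emph{admissible} if the limit $F_0(\alpha):=\lim_{s\to0}F(\gamma_\alpha(s))$ exists for $\sfq$-a.e.\ $\alpha$. For admissible $F$ and $\varphi\in L^1(0,\infty)$, dominated convergence and \eqref{eq:dom} give
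\begin{equation}\label{eq:trace}
\lim_{r\to0}\frac1r\int\eta\,\varphi(\delta/r)\,F\,\d\mm=\int_0^\infty\varphi\,\d s\int_SF_0\,\d\sigma.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\mu:=\eta(1+|b|)\mm$ and $\Lambda(r):=\mu(U_r)$. Then $\Lambda(r)\to0$ as $r\to0$, and
\begin{equation}\label{eq:LambdaV}
cr^{N+1}\le r\Lambda(r)\le C\big(r^2+|V(r)-\Sigma r|\big)\qquad\text{for }r\le\epsilon/4.
\end{equation}
Moreover, for all $a>0$, $r\le1$ and $x\in\X$,
\begin{equation}\label{eq:sums}
\int e^{-a\delta^2/r^2}\d\mu\le C_a\Lambda(r),\qquad \int e^{-a\sfd(x,y)^2/r^2}\d\mu(y)\le C_a\frac{\mm(B_r(x))}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu$ is finite, $\Lambda(r)\to0$. For $\lambda\ge1$, the change of variable $s\mapsto\lambda s$ and \eqref{eq:b} give $\Lambda(\lambda r)\le C\lambda^N\Lambda(r)$. This yields the lower bound in \eqref{eq:LambdaV}. Summing over the layers $\{jr\le\delta<(j+1)r\}$, it also yields the first bound in \eqref{eq:sums}. Together with \eqref{eq:Vprime}, it gives
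\[
c\,r\Lambda(r)\le\int_0^r\Lambda(s)\,\d s\le\int_0^r\!\!\int_{U_s}(b+C_0)\,\d\mm\,\d s\le V(r)-\Sigma r+Cr^2.
\]
Finally, for any $\rho>0$, apply \eqref{eq:green} with $\varphi=\eta$ and $f=\min\{1,(2-\sfd(x,\cdot)/\rho)^+\}$. The right side is nonpositive, so
\[
\mu(B_\rho(x))\le\int f\eta\,(b+C_0)\,\d\mm\le C(1+1/\rho)\,\mm(B_{2\rho}(x)).
\]
Summing over annuli with $\rho=jr$ and using the Bishop--Gromov inequality proves the second bound in \eqref{eq:sums}.
\end{proof}

\subsection{Surface measure and perimeter}
Let $\sigma_\partial$ be the image of $\sigma$ under $\alpha\mapsto x_\alpha$.

\begin{proposition}\label{prop:per}
If $\liminf_{r\to0}\mm(B_r(x)\setminus\Omega)/\mm(B_r(x))>0$ for $\sigma_\partial$-a.e.\ $x$, then $\sigma_\partial=\Per(\Omega,\cdot)$.
\end{proposition}

\begin{proof}
Write $\nu:=\Per(\Omega,\cdot)$. As $r\to0$, the functions $f_r:=\min\{1,\delta/r\}$ tend to $\chi_\Omega$, and $|\nabla f_r|\mm=r^{-1}\chi_{U_r}\mm$ tends weakly to $\sigma_\partial$ by \eqref{eq:trace}. Thus $\nu(O)\le\sigma_\partial(\overline O)$ for every open set $O$. By regularity of the measures, $\nu\le\sigma_\partial$.

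Let $\xi_t:=1-P_t\chi_\Omega$, which tends to $0$ on $\Omega$ boundedly and in measure. Apply \eqref{eq:green} with $\varphi=\eta$ and $f=\xi_t$, and then \eqref{eq:BE}:
\[
\int\xi_t\,\d\sigma_\partial\le\int_\Omega|\nabla\xi_t|\,\d\mm+o(1)\le\int(1-\xi_t)\,\d\nu+o(1).
\]
Since $1-\xi_{t/2}^2\to\chi_\Omega$ in $L^1_{\rm loc}$, the definition of the perimeter and \eqref{eq:BE} also give
\[
\nu(\X)\le2\int\xi_{t/2}|\nabla\xi_{t/2}|\,\d\mm+o(1)\le2\int\xi_t\,\d\nu+o(1).
\]
Combining the two estimates, $\int\xi_t\,\d(\sigma_\partial-\nu)\to0$. By \eqref{eq:gauss} and the hypothesis, $\liminf_{t\to0}\xi_t>0$ holds $\sigma_\partial$-a.e. Fatou's lemma now forces $\sigma_\partial=\nu$.
\end{proof}

\section{A representation formula for the heat content}\label{sec:rep}

For $s\ge0$ and $t>0$, define
\[
\se_t(s):=\frac{e^{-s^2/4t}}{\sqrt{\pi t}},\qquad \psi_t(s):=\int_s^\infty\se_t=\erfc\Big(\frac s{2\sqrt t}\Big),\qquad \Theta_t(s):=\int_0^t\psi_\tau(s)\,\se_{t-\tau}(s)\,\d\tau.
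\]
Their Laplace transforms in $t$, evaluated at $k^2$, are $k^{-1}e^{-ks}$, $k^{-2}e^{-ks}$ and $k^{-3}e^{-2ks}$. It follows that $\Theta_t(s)=2\int_s^\infty\erfc(r/\sqrt t)\,\d r=\sqrt t\,\Theta_1(s/\sqrt t)$, and hence
\begin{equation}\label{eq:moments}
\Theta_1(0)=\frac2{\sqrt\pi},\qquad\int_0^\infty\Theta_1\,\d s=\frac12,\qquad\int_0^\infty s\,\Theta_1\,\d s=\frac1{3\sqrt\pi}.
\end{equation}
Set $g_t:=\eta\,\se_t(\delta)\,b$ and $z_t:=\int_0^tP^\Omega_{t-\tau}g_\tau\,\d\tau$. By \eqref{eq:gauss} and \eqref{eq:sums}, for $t,\tau\le1$,
\begin{equation}\label{eq:g}
\|g_t\|_1\le C\frac{\Lambda(\sqrt t)}{\sqrt t},\qquad\big\|P_\tau|g_t|\big\|_\infty\le\frac C{\sqrt{t\tau}},\qquad\|z_t\|_1\le C\sqrt t\,\Lambda(\sqrt t).
\end{equation}
In particular, the following integrals converge absolutely:
\begin{align}
G(t)&:=\int\eta\,\Theta_t(\delta)\,b\,\d\mm,\notag\\
I(t)&:=\int_0^t\!\!\int z_\tau\,g_{t-\tau}\,\d\mm\,\d\tau=\iint_{\substack{\tau,\tau'>0\\ \tau+\tau'<t}}\int g_\tau\,P^\Omega_{t-\tau-\tau'}g_{\tau'}\,\d\mm\,\d\tau\,\d\tau'.\label{eq:I}
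\end{align}
We write $\approx$ for equality up to an error $O(e^{-c/t})$ as $t\to0$. For functions, the error is measured in $L^\infty$.

\begin{proposition}\label{prop:rep}
We have
\begin{gather}
w_t\approx\psi_t(\delta)-z_t\quad\text{on }\Omega,\label{eq:w}\\
R(t)\approx-\int_0^t\!\!\int w_\tau\,g_{t-\tau}\,\d\mm\,\d\tau\approx I(t)-G(t),\label{eq:R}\\
G(t)\approx2\int_\Omega\erfc\Big(\frac\delta{\sqrt t}\Big)\d\mm-\sqrt{\frac{4t}\pi}\,\Sigma=\frac4{\sqrt\pi}\int_0^\infty e^{-s^2}\big(V(s\sqrt t)-\Sigma s\sqrt t\big)\,\d s.\label{eq:G}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Phi_t(s):=\int_0^s\eta\,\se_t$, so that $\Phi_t\approx1-\psi_t$. Since $\partial_t\se_t=\se_t''$ and $\se_t'(0)=0$, we have
\[
\rho_t(s):=\partial_t\Phi_t(s)-\Phi_t''(s)=-\eta'(s)\se_t(s)-\int_0^s\eta'\se_t'\approx0.
\]
The function $\phi_t:=\Phi_t(\delta)$ belongs to $W^{1,2}_0(\Omega)$. As a curve in $L^2(\Omega)$ it is $C^1$ for $t>0$, and it tends to $\chi_\Omega$ as $t\to0$. Let $f\in L^\infty(\Omega)$ and $f_\tau:=P^\Omega_\tau f$. By Lemma \ref{lem:green} with $\varphi=\Phi'_{t-\tau}$,
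\[
\frac{\d}{\d\tau}\int f_\tau\phi_{t-\tau}\,\d\mm=-\int\Big(\la\nabla f_\tau,\nabla\phi_{t-\tau}\ra+f_\tau\,\partial_t\phi_{t-\tau}\Big)\d\mm=\int f_\tau\big(g_{t-\tau}-\rho_{t-\tau}(\delta)\big)\d\mm.
\]
Integrating over $(0,t)$ and using the symmetry of $P_t^\Omega$, we obtain
\begin{equation}\label{eq:dual}
\int f\,(u_t-\phi_t)\,\d\mm=\int_0^t\!\!\int f_\tau\,g_{t-\tau}\,\d\mm\,\d\tau+O(e^{-c/t})\|f\|_1.
\end{equation}
The double integral equals $\int fz_t\,\d\mm$, so \eqref{eq:w} follows by duality.

Next, \eqref{eq:green} with $f=1$ and $\varphi=\Phi_t'$ gives $\frac{\d}{\d t}\int\phi_t\,\d\mm\approx-\Sigma\,\se_t(0)-\int g_t\,\d\mm$. Hence
\[
\int\phi_t\,\d\mm\approx\mm(\Omega)-\sqrt{\frac{4t}\pi}\,\Sigma-\int_0^t\!\!\int g_\tau\,\d\mm\,\d\tau.
\]
Adding \eqref{eq:dual} with $f=\chi_\Omega$ proves the first relation in \eqref{eq:R}. Substituting \eqref{eq:w} proves the second. Finally, \eqref{eq:G} follows from \eqref{eq:green} with $f=1$ and $\varphi=\eta\Theta_t$, and from Fubini's theorem.
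\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The expansion follows from Propositions \ref{prop:karamata} and \ref{prop:mink}. Under $\mIGC{\epsilon}$, \eqref{eq:R} and \eqref{eq:g} give $|R(t)|\le C\sqrt t\,\Lambda(\sqrt t)+O(e^{-c/t})$, and \eqref{eq:LambdaV} then gives \eqref{eq:rate}. The last claim follows from Proposition \ref{prop:per} and \eqref{eq:Vprime}.
\end{proof}

If $b\in L^p(U_{\epsilon/2})$ with $p<\infty$, then \eqref{eq:Vprime}, H\"older's inequality and \eqref{eq:rate} give $R(t)=o(t^{1-1/(2p)})$. This recovers the error term in \eqref{eq:CR}.

\section{Second-order asymptotics}\label{sec:second}

\subsection{The mean curvature term}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $M:=\int H\,\d\sigma$. For $L>0$ let $M_L:=\int_{\{H\ge-L\}}H\,\d\sigma$, so that $M_L\downarrow M$ as $L\to\infty$. Define $\beta_L:=b^+$ on the normal geodesics with $H<-L$, and $\beta_L:=0$ on the others. By \eqref{eq:b}, the function $b-\beta_L$ is bounded on $U_{\epsilon/2}$. It is admissible, with limit $-H\chi_{\{H\ge-L\}}$. Set
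\[
D_L(r):=\int_{U_r}\eta\,\beta_L\,\d\mm,\qquad T_L(t):=\int_0^t\!\!\int w_\tau\,\eta\,\se_{t-\tau}(\delta)\,\beta_L\,\d\mm\,\d\tau.
\]
Both are nonnegative, and $D_L$ is bounded and nondecreasing.

Write $b=(b-\beta_L)+\beta_L$ in the middle term of \eqref{eq:R}. In the part containing $b-\beta_L$, replace $w_\tau$ by $\psi_\tau(\delta)$. By \eqref{eq:w} and \eqref{eq:g}, the error is at most
\[
C_L\int_0^t(t-\tau)^{-1/2}\|z_\tau\|_1\,\d\tau+O(e^{-c/t})=o(t).
\]
That part then becomes $-\int\eta\,\Theta_t(\delta)(b-\beta_L)\,\d\mm$, which we evaluate by \eqref{eq:trace} and \eqref{eq:moments}. Splitting $b$ in the same way in \eqref{eq:Vprime}, we obtain, for fixed $L$,
\begin{align}
R(t)&=\frac t2M_L-T_L(t)+o(t),\label{eq:RL}\\
V(r)&=\Sigma r-\frac{r^2}2M_L+\int_0^rD_L\,\d s+o(r^2).\label{eq:VL}
\end{align}
Letting $L\to\infty$ in \eqref{eq:RL} gives $\limsup_{t\to0}R(t)/t\le M/2$. If $M=-\infty$ there is nothing more to prove, so let $M$ be finite.

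Put $\theta_L:=\limsup_{r\to0}D_L(r)/r$. We claim that \eqref{eq:steiner} holds if and only if $\theta_L\to0$ as $L\to\infty$. Sufficiency is immediate from \eqref{eq:VL}. Conversely, \eqref{eq:steiner} and \eqref{eq:VL} give
\[
rD_L(r)\le\int_0^{2r}D_L\,\d s=2(M_L-M)r^2+o(r^2),
\]
so $\theta_L\le2(M_L-M)\to0$.

\emph{Proof of} ii). We have $w_\tau\le1$ and $\int_0^\infty s\,|\se_\tau'(s)|\,\d s=1$. Therefore
\[
T_L(t)\le\int_0^t\!\!\int_0^\infty|\se_\tau'(s)|\,D_L(s)\,\d s\,\d\tau\le\theta_Lt+o(t).
\]
By the claim $\theta_L\to0$, and \eqref{eq:RL} gives \eqref{eq:second}.

\emph{Proof of} iii). By \eqref{eq:gauss} and the density hypothesis, $w_\tau\ge P_\tau\chi_{\X\setminus\Omega}\ge c$ on $U_{2\sqrt\tau}$ for small $\tau$. Restricting the integral defining $T_L$ to $\tau\in(t/4,t/2)$ and to $U_{\sqrt t}$, we get $T_L(t)\ge c\sqrt t\,D_L(\sqrt t)$, with $c$ independent of $L$. If \eqref{eq:second} holds, then $T_L(t)/t\to(M_L-M)/2$ by \eqref{eq:RL}. Hence $\theta_L\to0$, and \eqref{eq:steiner} follows.

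\emph{Proof of} i). By ii), it is enough to prove \eqref{eq:steiner}. The inequality $\ge$ follows from \eqref{eq:VL}. For the opposite one, \eqref{eq:riccati} gives, in the sense of distributions,
\begin{equation}\label{eq:hsecond}
h_\alpha''=(b_\alpha h_\alpha)'\le(|K|+b_\alpha^2)\,h_\alpha.
\end{equation}
By hypothesis, $b_\alpha^2h_\alpha$ is integrable near $0$ for $\sfq$-a.e.\ $\alpha$. Fix such an $\alpha$. If $h_\alpha(0)>0$, then $h_\alpha'(0^+)=-H(\alpha)h_\alpha(0)$. If $h_\alpha(0)=0$, then $\liminf_{s\to0}h_\alpha'(s)\le0$. Indeed, otherwise $b_\alpha^2h_\alpha=h_\alpha'\,(\log h_\alpha)'$ would exceed a positive multiple of $(\log h_\alpha)'$ near $0$, and the latter is not integrable there. Integrating \eqref{eq:hsecond} in $s$ and then in $\alpha$, we conclude that for a.e.\ small $s$
\[
V''(s)=\int_Sh_\alpha'(s)\,\d\sfq\le-M+\int_{U_s}(|K|+b^2)\,\d\mm=-M+o(1).
\]
Since $V'$ is absolutely continuous by \eqref{eq:Vprime}, two integrations complete the proof.
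\end{proof}

\subsection{The corner energy}
We now relate $\kappa$ to the quadratic term $I$. In this subsection $r:=\sqrt t$.

\begin{lemma}\label{lem:upper}
If $\kappa(r)\to0$, then $I(t)=o\big(r^2+r\Lambda(r)\big)$.
\end{lemma}

\begin{proof}
For $a,a'>0$ with $a'':=1-a-a'>0$, set
\[
j_t(a,a'):=t\int|g_{ta}|\,P_{ta''}|g_{ta'}|\,\d\mm.
\]
By \eqref{eq:I}, $|I(t)|\le t\iint j_t\,\d a\,\d a'$. By \eqref{eq:g}, $j_t\le C(aa'a'')^{-1/2}\Lambda(r)/r$, and $(aa'a'')^{-1/2}$ is integrable on the simplex. By dominated convergence, it suffices to show that $j_t=o(1+\Lambda(r)/r)$ for fixed $a,a'$.

With constants depending on $a$ and $a'$, \eqref{eq:gauss} gives
\[
j_t\le C\iint e^{-c(\delta(x)^2+\delta(y)^2+\sfd(x,y)^2)/r^2}\,\frac{(\eta|b|)(x)\,(\eta|b|)(y)}{\mm(B_r(x))}\,\d\mm(y)\,\d\mm(x).
\]
Fix $L\ge1$. The region where $\delta(x)$, $\delta(y)$ and $\sfd(x,y)$ are all less than $Lr$ contributes at most $C_L\,\kappa(Lr)=o(1)$. By \eqref{eq:sums}, its complement contributes at most $Ce^{-cL^2/2}\Lambda(r)/r$. We let $t\to0$ and then $L\to\infty$.
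\end{proof}

\begin{lemma}\label{lem:lower}
If $\Lambda(r)=O(r)$ and $I(t)=o(t)$, then $\kappa(r)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:g} we have $\|g_\tau\|_1\le C$. Since $b\ge-C$, we also have $\||g_\tau|-g_\tau\|_\infty\le C\tau^{-1/2}$. Replacing $g$ by $|g|$ in \eqref{eq:I} thus changes $I(t)$ by $O(t^{3/2})$, and so
\begin{equation}\label{eq:Iabs}
\iint_{\tau+\tau'<t}\int|g_\tau|\,P^\Omega_{t-\tau-\tau'}|g_{\tau'}|\,\d\mm\,\d\tau\,\d\tau'=o(t).
\end{equation}
Fix $\theta,a\in(0,1/8)$, and let $f:=|b|\chi_{\{\theta r<\delta<r\}}$. By \eqref{eq:b}, $\|f\|_2^2\le C\Lambda(r)/(\theta r)\le C/\theta$. For small $t$ and $\tau\in(t/4,t)$ we have $|g_\tau|\ge cf/r$.

Restrict \eqref{eq:Iabs} to the pairs with $\tau,\tau'>t/4$ and $t-\tau-\tau'<2at$, which form a set of area at least $cat^2$. The function $s\mapsto\int fP^\Omega_sf\,\d\mm=\|P^\Omega_{s/2}f\|_2^2$ is nonincreasing. Hence $cat\,\|P^\Omega_{at}f\|_2^2\le o(t)$, that is, $\|P^\Omega_{at}f\|_2\to0$.

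To pass from $P^\Omega$ to $P$, let $\zeta:=\min\{1,\delta/(\theta r)\}\,P_tf\in W^{1,2}_0(\Omega)$. By \eqref{eq:spectral}, $\|\zeta\|_2+r\|\nabla\zeta\|_2\le C_\theta$, and
\[
\int fP_tf\,\d\mm=\int f\zeta\,\d\mm\le\|P^\Omega_{at}f\|_2\|\zeta\|_2+\|f\|_2\|\zeta-P^\Omega_{at}\zeta\|_2\le o(1)+C_\theta\sqrt a.
\]
Since $a$ is arbitrary, $\int fP_tf\,\d\mm\to0$.

By \eqref{eq:gauss}, the pairs $(x,y)$ with $\delta(x),\delta(y)>\theta r$ contribute at most $C\int fP_tf\,\d\mm$ to $\kappa(r)$. By \eqref{eq:sums} and local doubling, the other pairs contribute at most $C\Lambda(\theta r)/r\le C\theta$. Thus $\limsup_{r\to0}\kappa(r)\le C\theta$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Assume (b). Then $\Lambda(r)=O(r)$ by \eqref{eq:LambdaV}, and $G(t)=-\mathcal Mt/2+o(t)$ by \eqref{eq:G}. By \eqref{eq:R}, condition (a) is equivalent to $I(t)=o(t)$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, this is equivalent to (c).

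Now assume (a) and (c). Consider the finite measure $\tilde\mu:=\eta(b+C_0)\mm\ge\mu$. By \eqref{eq:trace} and \eqref{eq:R},
\begin{equation}\label{eq:tilde}
\int\Theta_t(\delta)\,\d\tilde\mu=\frac t2A+I(t)+o(t),\qquad A:=C_0\Sigma-\mathcal M.
\end{equation}
The left side is at least $\Theta_1(1)\,r\Lambda(r)$. Lemma \ref{lem:upper} therefore gives first $\Lambda(r)=O(r)$, and then $I(t)=o(t)$.

The left side of \eqref{eq:tilde} is at most $C\sqrt t$ for all $t>0$, so we may take Laplace transforms. We find $2k\int e^{-2k\delta}\,\d\tilde\mu\to A$ as $k\to\infty$. Karamata's theorem gives $\tilde\mu(U_r)=Ar+o(r)$, that is, $\int_{U_r}b\,\d\mm=-\mathcal Mr+o(r)$. Now (b) follows from \eqref{eq:Vprime}.
\end{proof}

\section{Third-order asymptotics}\label{sec:third}

\begin{proof}[Proof of Theorem \ref{thm:third}]
By \eqref{eq:R} and \eqref{eq:G}, formula \eqref{eq:third} amounts to
\begin{equation}\label{eq:Ilimit}
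\lim_{t\to0}t^{-3/2}I(t)=\frac1{6\sqrt\pi}\int H^2\,\d\sigma.
\end{equation}
For admissible $F$ and $\tilde F$, set
\[
g^F_t:=\eta\,\se_t(\delta)F,\qquad z^F_t:=\int_0^tP^\Omega_{t-\tau}g^F_\tau\,\d\tau,\qquad I_t(F,\tilde F):=\int_0^t\!\!\int g^F_{t-\tau}\,z^{\tilde F}_\tau\,\d\mm\,\d\tau.
\]
The function $b$ is admissible with limit $-H$, and $I(t)=I_t(b,b)$. By \eqref{eq:trace}, $\limsup_{\tau\to0}\tau^{1/4}\|g^F_\tau\|_2\le C\|F_0\|_{L^2(\sigma)}$. Since $P_t^\Omega$ contracts $L^2$, we get
\begin{equation}\label{eq:bilinear}
\limsup_{t\to0}t^{-3/2}|I_t(F,\tilde F)|\le C\|F_0\|_{L^2(\sigma)}\|\tilde F_0\|_{L^2(\sigma)}.
\end{equation}

We first compute $I_t(b,\zeta)$ for $\zeta\in\Lip(\X)$. Let $Y_t(s):=\frac s2\eta(s)\psi_t(s)$. Then $Y_t(0)=0$ and $\partial_tY_t-Y_t''\approx\eta\,\se_t$. Since $V(r)\le Cr$, we also have $\|Y_t(\delta)\|_{L^2(\Omega)}\le Ct^{3/4}$ and $\|Y_t'(\delta)\|_{L^2(\Omega)}\le Ct^{1/4}$. Let $f\in L^\infty(\Omega)$ and $f_\tau:=P^\Omega_\tau f$. Applying Lemma \ref{lem:green} to $\zeta f_\tau$, and evaluating $Y$ and its derivatives at time $t-\tau$ and at $s=\delta$, we find
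\[
\frac{\d}{\d\tau}\int f_\tau\zeta Y\,\d\mm=\int_\Omega\Big(-f_\tau\zeta\,(\partial_tY-Y'')-Y\la\nabla f_\tau,\nabla\zeta\ra+f_\tau Y'\big(\zeta b+\la\nabla\delta,\nabla\zeta\ra\big)\Big)\d\mm.
\]
By \eqref{eq:spectral}, the last two terms are bounded by $C_\zeta(t^{3/4}\tau^{-1/2}+t^{1/4})\|f\|_2$. Integrating over $(0,t)$ and using duality, we obtain $\|z^\zeta_t-\zeta Y_t(\delta)\|_2\le C_\zeta t^{5/4}$. Hence, by \eqref{eq:trace} and \eqref{eq:moments},
\begin{equation}\label{eq:Izeta}
I_t(b,\zeta)=\frac12\int\eta^2\,\delta\,\Theta_t(\delta)\,b\,\zeta\,\d\mm+O(t^2)=-\frac{t^{3/2}}{6\sqrt\pi}\int_SH(\alpha)\,\zeta(x_\alpha)\,\d\sigma+o(t^{3/2}).
\end{equation}

Next we show that $\alpha\mapsto x_\alpha$ is injective. Let $B_\rho(y)$ be an exterior ball at $x\in\partial\Omega$, and suppose that $x_\alpha=x$. Every curve from $y$ to $\gamma_\alpha(\epsilon)$ meets $\partial\Omega$, so its length is at least $\rho+\epsilon$. Thus a fixed geodesic from $y$ to $x$, followed by $\gamma_\alpha$, is a geodesic. By non-branching, $x$ determines $\alpha$.

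As $S$ is compact, $\alpha\mapsto x_\alpha$ is a homeomorphism onto $\partial\Omega$. The functions $\alpha\mapsto\zeta(x_\alpha)$ with $\zeta\in\Lip(\X)$ are therefore dense in $L^2(\sigma)$. We approximate $-H$ by them and write $I(t)=I_t(b,\zeta)+I_t(b,b-\zeta)$. Then \eqref{eq:bilinear} and \eqref{eq:Izeta} give \eqref{eq:Ilimit}.

The second formula of the theorem follows from \eqref{eq:third} and \eqref{eq:G}. Here $\Pin(\Omega)=\Per(\Omega)$ by Proposition \ref{prop:per}, because an exterior ball and local doubling give positive lower density.

Finally, assume only $\mIGC{\epsilon}$, and let $r\in(0,\epsilon)$. The distance from the complement of $\{\delta>r\}$ is $(\delta-r)^+$. The restrictions of the $\gamma_\alpha$ to $[r,\epsilon]$ show that this set satisfies $\mIGC{\epsilon-r}$, and \eqref{eq:riccati} gives the required bound on $b$. The ball $B_r(x_\alpha)$ is an exterior ball at $\gamma_\alpha(r)$. By \eqref{eq:riccati} and \eqref{eq:hsecond}, $V'=\int h_\alpha\,\d\sfq$ is locally semiconcave on $(0,\epsilon)$. Hence $V$ has a third-order Taylor expansion at a.e.\ $r$.
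\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Slits]\label{ex:slit}
Let $\X=\R$ and $\Omega=(-1,0)\cup(0,1)$. Then $\mIGC{1/4}$ holds and $\Delta\delta=0$ on $U_{1/4}$. We have $\Per(\Omega)=2$ and $\Pin(\Omega)=4$. By Theorem \ref{thm:first}, formula \eqref{eq:CR} holds here with $\Pin(\Omega)$ and fails with $\Per(\Omega)$.
\end{example}

\begin{example}[Corners and Cantor curvature]\label{ex:corner}
Let $\Omega=B\setminus D\subset\R^2$, where $B$ is an open disc and $D\subset B$ is a compact convex set with nonempty interior. Then $\mIGC{\epsilon}$ holds for small $\epsilon$, and so does the density hypothesis of Theorem \ref{thm:second}\,iii). By Steiner's formula, $V(r)=r\,\Per(\Omega)$ for small $r$. Thus (b) holds with $\mathcal M=0$.

First let $D$ be a square, a set also considered in \cite{CR}. Then $\Delta\delta=1/\delta$ on the four quarter discs at the vertices, and $\Delta\delta$ is bounded on the rest of $U_\epsilon$. So $\Delta\delta\in L^p(U_\epsilon)$ for all $p<2$. Since $\int H\,\d\sigma=2\pi$, formula \eqref{eq:steiner} fails, and hence so does \eqref{eq:second}. The exponent $2$ in Theorem \ref{thm:second} is therefore optimal. By scaling, $\kappa(r)$ stays away from $0$, so (a) also fails for $\mathcal M=0$.

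Now let the curvature measure $\nu$ of $\partial D$ be singular and free of atoms. Again $\int H\,\d\sigma=2\pi$. This time $\Lambda(r)=O(r)$ and $\int_{B_r(x)\cap U_r}|b|\,\d\mm\le r\,\nu(B_{2r}(x))+Cr^2=o(r)$, uniformly in $x$. Hence $\kappa(r)\to0$, and (a) holds with $\mathcal M=0$.
\end{example}

\begin{example}[The error terms are optimal]\label{ex:rate}
Let $\omega\colon[0,1]\to[0,1/2]$ be continuous, concave and increasing, with $\omega(0)=0$. An interval with a positive concave density is an $\RCD(0,2)$ space.

Take $\X=[0,1]$ with density $1+\omega$, and $\Omega=(0,1]$. Then $\Lambda(r)\le C\omega(r)$ and $G(t)\ge c\sqrt t\,\omega(\sqrt t)$. Since $p_t\le Ct^{-1/2}$, \eqref{eq:g} and \eqref{eq:I} give $|I(t)|\le C\sqrt t\,\omega(\sqrt t)^2$. So $-R(t)\ge c\sqrt t\,\omega(\sqrt t)$ for small $t$. Thus \eqref{eq:rate} is sharp, and the error $o(\sqrt t)$ has no general rate. For $\omega(s)=s^\beta/2$ with $1-1/p<\beta<1$ we have $\Delta\delta\in L^p$. Hence the exponent in \eqref{eq:CR} cannot be raised, and the value $-\infty$ does occur in Theorem \ref{thm:second}\,i).

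Take instead $\X=[-1,1]$ with density $1-\int_0^{s^+}\omega$, and $\Omega=(0,1]$. Then \eqref{eq:third} holds with $H=0$, and it gives $R(t)\ge c\,t\,\omega(\sqrt t)$ for small $t$. So the error in \eqref{eq:second} has no general rate, even under uniform interior and exterior ball conditions.
\end{example}

\appendix

\section{On the second-order term in Euclidean space}

\begin{proposition}\label{prop:eucl}
Let $\X=\R^n$ with the Lebesgue measure, and let $\partial\Omega$ satisfy $\mIGC{\epsilon}$. Then $R(t)/t$ has a finite limit as $t\to0^+$.
\end{proposition}

\begin{proof}
By the uniqueness of normal geodesics, each point of $U_\epsilon$ has a unique nearest point in $A:=\R^n\setminus\Omega$. So $A$ has reach at least $\epsilon$. We use two consequences of \cite[Thm.~4.8]{Fed}. First, $\nu:=\nabla\delta$ is locally Lipschitz on $U_\epsilon$. Second, for $x\in\partial\Omega$, the distance functions of the sets $A_t:=(A-x)/\sqrt t$ converge locally uniformly to that of the tangent cone $T$ of $A$ at $x$, which is convex.

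By the area formula we may take $\sfq=\mathcal H^{n-1}|_S$, up to normalization, and $h_\alpha(s)=\det\big({\rm Id}+(s-\epsilon/2)D_S\nu(\alpha)\big)$. These are polynomials with uniformly bounded coefficients. By \eqref{eq:R},
\[
-\frac{R(t)}t=\int_S\int_0^1\!\!\int_0^\infty w_{ta}\big(x_\alpha+s\sqrt t\,\nu(\alpha)\big)\,\se_{1-a}(s)\,(\eta h_\alpha')(s\sqrt t)\,\d s\,\d a\,\d\sfq+o(1).
\]
By dominated convergence, it suffices to show that $w_{ta}(x+\sqrt t\,y)$ converges for $x=x_\alpha$ and $y=s\nu(\alpha)\notin T$. This number is the probability that Brownian motion with generator $\Delta$, started at $y$, meets $A_t$ by time $a$. A path that misses $T$ also misses $A_t$ for small $t$. We show that almost every path that meets $T$ meets $A_t$ for all small $t$.

Convex sets of dimension at most $n-2$ are polar, and so are the relative boundaries of convex sets of dimension $n-1$. Hence, by the strong Markov property, almost every path that meets $T$ falls into one of two cases.
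\begin{enumerate}
\item The path meets the interior of $T$.
\item The cone $T$ spans a hyperplane $v^\perp$, and some arc of the path has its endpoints strictly on opposite sides of $v^\perp$ and projects into the relative interior of $T$.
\end{enumerate}
Suppose that such a path misses $A_t$ along a sequence $t\to0$. For small $t$, the unit field $\nu_t:=\nabla\sfd(\cdot,A_t)$ is continuous along the path. For each point $p$ of the path, the ball of radius $\rho_t:=\epsilon/(2\sqrt t)$ centered at $p+\rho_t\nu_t(p)$ misses $A_t$. Therefore every limit $(p,\bar\nu)$ of pairs $(p_t,\nu_t(p_t))$, with $p_t$ on the path, satisfies
\[
\la\bar\nu,z-p\ra\le0\qquad\text{for all }z\in T.
\]
This is impossible if $p$ is interior to $T$, which excludes case (1). In case (2), it forces $\la\bar\nu,v\ra\ne0$ whenever $p$ is on the arc, with opposite signs at the two endpoints. By continuity, for small $t$ there is then a point $p_t$ on the arc with $\la\nu_t(p_t),v\ra=0$. Passing to a subsequential limit gives a contradiction.
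\end{proof}

\end{document}
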